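\documentclass{article}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\til}{\widetilde}
\newcommand{\ad}{a^\dagger}

\title{Time evolution and T-duality in interacting closed string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A sum over field histories can be cut at any time into an earlier and a later part. It is not clear that the same holds for interacting strings, because covariant string vertices are non-local in $X^0$. Ilderton and Mansfield \cite{IM1,IM2} found such a gluing rule for the free propagator. They used it to write the free Schr\"odinger functional as a sum over strings on a timelike orbifold $\mathbb{S}^1/\mathbb{Z}_2$, where T-duality relates the times $t$ and $1/t$. Interactions were added to the vacuum functional by fitting it to known expectation values \cite{IM2,I}, but this gives neither a Hamiltonian nor a gluing rule for interacting worldsheets. Recent work has produced boundary actions for free string fields \cite{bdy} and conserved charges for classical interacting ones \cite{KMPV,BP}. A variational principle for the interacting theory with a boundary is still missing \cite{KMPV}.

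In this letter we extend the gluing rule, the orbifold formula and its T-duality to all orders in the coupling, for closed bosonic strings. Space may be any conformal field theory with $c=25$. Our main result, equation (\ref{main}), is that the Polyakov sum on the orbifold, over every genus and any number of boundaries, is a matrix element of $e^{-tH}$. The Hamiltonian $H$ is cubic, and the two states are independent of $t$. We first slice each worldsheet along the level curves of the classical solution for $X^0$. We then show that the Polyakov measure is local in this time, read off $H$, and carry out the duality.

The slicing is modelled on light-cone string theory \cite{LC}, whose diagrams cover moduli space \cite{GW} and reproduce the Polyakov measure for on-shell amplitudes \cite{DG}. That theory evolves in a null time. Here the time is $X^0$, no spatial isometry is needed, and the worldsheets have boundaries, winding and twisted sectors. We work in Euclidean time. Bosonic moduli integrals diverge, so our identities are equalities of integrands, and they hold with any cutoff on the moduli.

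\section{Interactions on the Orbifold}

For a scalar field, the Schr\"odinger functional in the momentum representation is a sum of Feynman graphs with Neumann propagators and with vertices in the interval $[0,t]$ \cite{Symanzik,IM1}. Write $X=X^0$, and let $\Gamma$ be the group generated by reflections in the two \emph{walls} $X=0$ and $X=t$. By the method of images each propagator is a sum over $\Gamma$. Each graph therefore carries a flat $\Gamma$-bundle, trivialised at its external points. We take the same sum for worldsheets.

Let $\Sigma$ be a connected oriented worldsheet with $b=b_i+b_f\geq1$ boundary circles, and put $k=-\chi(\Sigma)$. A \emph{sector} is a flat $\Gamma$-bundle on $\Sigma$ with a trivialisation, or framing, along each boundary. In these framings $X=0$ on the $b_i$ initial boundaries and $X=t$ on the $b_f$ final ones. The linear part of the monodromy defines a flat real line bundle $L$ with holonomy $\pm1$. Fluctuations of $X$ are sections of $L$, and we write $\Delta_D$ and $\Delta_N$ for their Dirichlet and Neumann Laplacians. Determinants are zeta regularised, and boundaries are geodesic.

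The spatial theory is assumed to obey the usual sewing rules. Twenty-five free bosons are an example. The momentum string fields $\Pi_i$ and $\Pi_f$ are reparametrisation invariant functionals of the spatial curve, that is, states annihilated by all $L_n-\bar L_{-n}$ \cite{Ishibashi}. Let $Z_{25}$ be the spatial partition function with $J_i=-i\Pi_i$ on each initial boundary and $J_f=i\Pi_f$ on each final one.

For a real elliptic operator $D$ define the density
\begin{equation}
 \rho(D)=(\Det{}' D^\dagger D)^{1/2}\,\frac{\vol(\coker D)}{\vol(\ker D)},
\end{equation}
where $\vol$ is the $L^2$ volume element. The Polyakov measure on the moduli space $\mathcal M$ is $\rho(P)$, where $P$ is the usual ghost operator on vector fields tangent to the boundary \cite{Alvarez,CMNP}. The orbifold sum is
\begin{equation}\label{sum}
 \log\mathscr S=\sum_{\text{topologies}}\frac{g_s^{\,k}}{b_i!\,b_f!}\int_{\mathcal M}\rho(P)\,Z_{25}\sum_{\text{sectors}}(\Det\Delta_D)^{-1/2}\,e^{-\|\ud X\|^2/4\pi\alpha'}.
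\end{equation}
From now on $X$ denotes the unique harmonic solution in its sector. Each term is Weyl invariant. Worldsheets without boundary are omitted, so $\mathscr S=1$ when $\Pi_i=\Pi_f=0$. The cylinders in (\ref{sum}) give the free functional of \cite{IM1}.

In a sector with $\ud X=0$ the classical worldsheet lies in one wall. These sectors contribute $W[J_i]+W[J_f]$, for a functional $W$ that does not depend on $t$. In the next two sections we assume $\ud X\neq0$.

\section{Slicing the Worldsheet}

The form
\begin{equation}
 \omega=\ud X+i*\ud X
\end{equation}
is holomorphic with values in $L$, and $|\omega|^2$ is a flat metric with conical points. Its area is $\|\ud X\|^2$. By reflection $\omega$ extends to the double of $\Sigma$, where it has $2k$ zeros counted with multiplicity. Let $Q$ be its set of zeros in $\Sigma$, with $r$ points in the interior and $r'$ on the boundary. Then $2r+r'\leq2k$, with equality exactly when all zeros are simple.

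Let $\tau:\Sigma\to[0,t]$ be the image of $X$ in the orbifold. A component of a level set of $\tau$ that contains a zero will be called a \emph{critical graph}. All other level curves are closed and smooth. Removing the critical graphs and the boundary therefore leaves finitely many flat cylinders, which we call \emph{tubes}. A tube has a circumference, or width, $w>0$. The time $\tau$ runs along it at unit speed and reverses whenever the tube folds at a wall. Each end of a tube lies on a critical graph or on a boundary circle without zeros.

Call the configuration generic if all zeros are simple and the interior ones have distinct times $\tau_I$ in $(0,t)$. \emph{The other configurations have measure zero in $\mathcal M$.} To see this, take $k>0$, since for $k=0$ there are no zeros. There are countably many combinatorial types of configuration. Each type is smoothly parametrised by the times of the interior zeros and the periods of $*\ud X$, since these fix the tubes and their gluing. The periods lie in $H^1(\Sigma,Q;L)$. This has dimension $k+r+r'$, because the relative groups $H^0$ and $H^2$ vanish. A type thus has at most $k+2r+r'$ parameters. If some zero is multiple, this is less than $3k=\dim\mathcal M$. If all are simple, each further coincidence of times removes a parameter. A countable union of such families has measure zero.

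A generic configuration has two kinds of critical graph.

\begin{itemize}
\item An interior zero lies on a figure eight. The sign of $\tau-\tau_I$ alternates around the zero, so a neighbourhood of the graph is a pair of pants. Tubes of widths $w_1$ and $w_2$ leave on one side, and a tube of width $w_1+w_2$ on the other.

\item From a boundary zero, one level curve enters the interior. It stays in the wall and ends at another boundary zero. The graph is a \emph{chord diagram}: a connected ribbon graph made of boundary circles joined by chords. The normal derivative of $X$ changes sign at each zero, and $L$ is trivial along the boundary. Hence each circle carries an even number of chord ends.
\end{itemize}

Conversely, take figure eights, such chord diagrams and smooth boundary circles, and join their ends by tubes of matching widths to form a connected surface with boundary. We call the result a \emph{diagram}. Its flat metric defines a complex structure. Put $X=\tau$ away from the walls, and use the reflection in a wall as the transition function across it. This gives a $\Gamma$-bundle with a harmonic section. The bundle is trivial on the boundary circles by the evenness condition.

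The two constructions are inverse to each other. No non-trivial gauge transformation fixes a non-constant $X$, and each boundary has two framings. So, up to measure zero, the terms of (\ref{sum}) with $\ud X\neq0$ are exactly the diagrams, each with weight $2^b/|\text{Aut}|$.

The coordinates of a diagram are the times $\tau_I$, the lengths $l$ of the edges of the critical graphs, and a twist $0\leq y<w$ for each \emph{internal} tube, meaning one with both ends on critical graphs. The twist is the integral of $*\ud X$ along an arc joining a zero at each end. The edge lengths determine the widths $w^+$ and $w^-$ of the two ends, which must agree. Define
\begin{equation}\label{dnu}
 \ud\nu=\prod_{I=1}^{r}\ud\tau_I\prod_{\text{edges}}\ud l\prod_{\text{internal tubes}}\ud y\;\delta(w^+-w^-).
\end{equation}
For $k=0$ the diagram is a single tube, and we put $\ud\nu=\ud w/w$.

\section{The Polyakov Measure}

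Near a zero there is a coordinate $z$ with $\omega=z\,\ud z$. Within a small flat distance $\epsilon$ of each zero, replace $|\omega|^2$ by one fixed smooth metric that is rotationally symmetric in $z$. We call this region a cap. A boundary zero receives half a cap, and the boundary remains geodesic. We will show that in this metric
\begin{equation}\label{measure}
 \rho(P)=C^{2k}\,2^{r}\,\Det\Delta_D\;\ud\nu ,
\end{equation}
where $C>0$ depends only on the cap. In particular $C$ is independent of the topology, the sector, the moduli and $t$. Rescaling an inner product multiplies $\rho$ by a constant to the power $\chi(\Sigma)$, so such conventions affect only $C$. Take $k>0$ until the end of the proof.

We begin by trading vector fields for scalars. The operator $P$ is $\bar\p$ on the holomorphic tangent bundle. Contraction with $\omega$ sends a vector field to a section $u=u_1+iu_2$ of $L\otimes\mathbb C$, and tangency to the boundary becomes $u_1=0$ there. Let $D$ be $\bar\p$ on sections with this boundary condition. Locally, holomorphic vector fields correspond to holomorphic $u$ that vanish on $Q$. This gives an exact sequence
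\begin{equation}\label{seq}
 0\to\ker D\to\mathbb R^{r}\oplus\mathbb R^{Q}\to T\mathcal M\to\coker D\to0 .
\end{equation}
Here $\mathbb R^r$ holds the values of $u_1$ at the interior zeros, and $\mathbb R^Q$ the values of $u_2$ at all zeros. To map these to $T\mathcal M$, extend them to a section $u$ that is constant near each zero and form the Beltrami differential $\mu=\bar\p u/\omega$. The last map is $\mu\mapsto\mu\omega$.

We use the theorem of Bismut and Lebeau \cite{BL} in complex dimension one. Let $s:E\to F$ be a holomorphic map of hermitian line bundles on a closed Riemann surface with a metric, and let its zeros $Q$ be simple. The theorem compares the Quillen norms $\rho(\bar\p_E)$ and $\rho(\bar\p_F)\otimes\vol(F|_Q)$. The logarithm of their ratio is the integral of a current built locally from $s$ and the metrics, plus a local term at each zero. The current vanishes wherever the metrics are flat and $|s|=1$. In physical terms this is the insertion formula of bosonisation \cite{ABMNV}.

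Apply the theorem on the double, with $s=\omega$. Only the $2k$ identical caps contribute, so the ratio is $C^{2k}$. The reflection acts antilinearly, and its fixed sections are the fields on $\Sigma$ with our boundary conditions. The real operators on $\Sigma$ therefore have the same spectra as the complex ones on the double, and the identity restricts to the real determinant lines. An interior zero and its mirror image have squared norm $2|u|^2$, so their volume element is $2\,\ud u_1\ud u_2$. Hence
\begin{equation}\label{step1}
 \rho(P)=C^{2k}\,2^r\,\rho(D)\otimes\vol(\mathbb R^r\oplus\mathbb R^Q).
\end{equation}

Next we evaluate $\rho(D)$. Write a $(0,1)$-form as $(i\beta)^{0,1}$ with $\beta$ real. Then $D$ becomes $(u_1,u_2)\mapsto\ud u_2\pm*\ud u_1$, and the two terms are orthogonal because $u_1$ vanishes on the boundary. So $D^\dagger D=\Delta_D\oplus\Delta_N$. The Hodge decomposition gives $\ker D=H^0(\Sigma;L)$ and $\coker D=H^1(\Sigma;L)$. Thus
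\begin{equation}\label{RS}
 \rho(D)=\Det\Delta_D\;\rho_{\text{RS}},\qquad
 \rho_{\text{RS}}=\left(\frac{\Det{}'\Delta_N}{\Det\Delta_D}\right)^{1/2}\frac{\vol H^1(\Sigma;L)}{\vol H^0(\Sigma;L)} .
\end{equation}

The density $\rho_{\text{RS}}$ is the Ray--Singer torsion of $L$. The Cheeger--M\"uller theorem for manifolds with boundary \cite{Luck} states that, for an orthogonal flat bundle and a metric that is a product near the boundary, analytic and combinatorial torsion agree up to a power of two proportional to $\chi(\p\Sigma)$. Here $\chi(\p\Sigma)=0$. The half caps spoil the product form, but they do not matter: the Dirichlet and Neumann Weyl anomalies are equal for geodesic boundaries, so $\rho_{\text{RS}}$ is Weyl invariant. Therefore
\begin{equation}\label{CM}
 \rho_{\text{RS}}=\frac{\vol C^1}{\vol C^0\,\vol C^2},
\end{equation}
where the $C^j$ are the cochains with coefficients in $L$, with Lebesgue measure, of any cell complex onto which $\Sigma$ collapses.

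The diagram supplies such a complex. Collapse each tube that ends on a smooth boundary circle onto its other end. The vertices are the zeros, so $C^0=\mathbb R^Q$. The one-cells are the edges of the critical graphs and the twist arcs, and the two-cells are the internal tubes. The periods $(l,y)$ of $*\ud X$ form a one-cochain, whose coboundary on a tube is $\pm(w^+-w^-)$. This coboundary map is onto, since $H^2(\Sigma;L)=0$. Writing $K\subset C^1$ for its kernel, we obtain the following density on $K$:
\begin{equation}\label{step2}
 \rho_{\text{RS}}\otimes\vol(\mathbb R^Q)=\frac{\vol C^1}{\vol C^2}=\prod\ud l\,\prod\ud y\;\delta(w^+-w^-).
\end{equation}

It remains to check that these abstract coordinates are those of the diagram. In other words, the derivative $T\mathcal M\to\mathbb R^r\oplus K$ of $(\tau_I,l,y)$ must carry (\ref{seq}) to the sequence
\begin{equation}\label{seq2}
 0\to H^0(\Sigma;L)\to\mathbb R^r\oplus C^0\to\mathbb R^r\oplus K\to H^1(\Sigma;L)\to0 .
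\end{equation}
Deform the complex structure by $\mu$, keeping the sector and $t$ fixed. The form $\omega$ stays closed and of type $(1,0)$, so
\begin{equation}\label{vary}
 \delta\omega=\ud\phi+i\beta,\qquad \phi|_{\p\Sigma}=0,\qquad\ud\beta=0,\qquad(\ud\phi+i\beta)^{0,1}=\mu\omega ,
\end{equation}
with $\phi=\delta X$ and $\beta$ real. These conditions determine $\phi$ and $\beta$, since for $\mu=0$ they make $\phi$ harmonic and hence zero. The motion of the zeros has no effect at first order, because $\omega$ vanishes there. So $\delta\tau_I=\phi(z_I)$, and the variations of $l$ and $y$ are the periods of $\beta$.

By (\ref{vary}) the class of $\mu\omega$ in $\coker D$ is the class of $\beta$, so the last maps of the two sequences agree. If $\mu=\bar\p u/\omega$, the solution of (\ref{vary}) is $\delta\omega=\ud u$. The times then change by $u_1(z_I)$ and the periods by the coboundary of $u_2|_Q$, so the middle maps agree too. The derivative is therefore an isomorphism that identifies the two densities. Equations (\ref{step1}), (\ref{RS}) and (\ref{step2}) now give (\ref{measure}).

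For $k=0$ there are no caps and $P=D$. In (\ref{CM}), $H^1$ is parametrised by $w$, and $H^0$ generates the rotations of the tube, a group of volume $w$. This gives $\ud w/w$ and completes the proof.

The integrand of (\ref{sum}) has thus become
\begin{equation}\label{integrand}
 g_s^{\,k}\,2^r\,\ud\nu\;Z_\perp\,e^{-\text{Area}/4\pi\alpha'},\qquad Z_\perp=C^{2k}\,Z_{25}\,(\Det\Delta_D)^{1/2},
\end{equation}
where the area is that of $|\omega|^2$. Changing $\epsilon$ multiplies $Z_{25}(\Det\Delta_D)^{1/2}$ by a local Weyl anomaly factor for each cap. The left side of (\ref{sum}) does not change, so $C^2$ cancels this factor cap by cap.

\section{The String Field Hamiltonian}

The factor $(\Det\Delta_D)^{1/2}$ is the partition function of one real boson and two anticommuting scalars, all with values in $L$ and all vanishing on the boundary. This is the field content of the boundary ghosts of \cite{IM1}, now obtained at every genus. Similar auxiliary fields appear in the OSp extension of light-cone theory \cite{OSp}. Together with the spatial theory they form a conformal field theory with $c=24$. Away from the walls we trivialise $L$ by setting $X=\tau$. The auxiliary fields then change sign at each fold of a tube and across each chord. Let $R$ be this change of sign.

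Let $(\ ,\ )$ be the bilinear form that sews two circles in the $c=24$ theory. A one-string state is a function $\psi(w)$ with values in the states obeying $L_0=\bar L_0$. We define
\begin{equation}\label{one}
 \langle\psi,\psi'\rangle=\int_0^\infty w\,\ud w\;\big(\psi(w),\psi'(w)\big),\qquad
 h=\frac{w}{4\pi\alpha'}+\frac{2\pi}{w}\big(L_0+\bar L_0-2\big).
\end{equation}
Let $\ad$ and $a$ create and annihilate these states in the graded Fock space, and let $H_0$ be the second quantisation of $h$. Write $B_J$ for the product of $J$ with the Dirichlet state of the auxiliary fields. Then $B_J/w$ is a one-string wave function.

For a critical graph $F$, perform the $c=24$ functional integral on a thin neighbourhood of $F$. Include $C^2$ for each cap, $C$ for each half cap, and $J$ on each boundary circle of $\Sigma$. Remove the propagation along the short outgoing tubes. The result is a multilinear form $v_F$ with one slot for each end. It is independent of $\epsilon$, of the thickness and of $t$. For the figure eight and for a chord diagram, respectively, put
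\begin{equation}\label{vertices}
 V=2\,\delta(w_1+w_2-w_3)\,v_8,\qquad
 V_F=\int\prod_{\text{edges}}\ud l\;\prod_{\text{ends }j}\delta\big(w_j-w_j(l)\big)\,v_F ,
\end{equation}
where $w_j(l)$ is the length of the $j$th end. The Hamiltonian is
\begin{equation}\label{H}
 H=H_0-\frac{g_s}{2}\Big(V(\ad,\ad,a)+V(a,a,\ad)\Big),
\end{equation}
normal ordered. The state on a wall is
\begin{equation}\label{wall}
\begin{split}
 \ket{J}=\exp\Big(&W[J]+\tfrac12R(\ad,\ad)+2\ad(B_J/w)\\
 &+\sum_F\frac{g_s^{\,k(F)}\,2^{b(F)}}{|\text{Aut}\,F|}\,V_F(\ad,\dots,\ad)\Big)\ket{0}.
\end{split}
\end{equation}
Here $R(\ad,\ad)$ is the pair creation operator of the form $\langle\psi,R\psi'\rangle$. The sum runs over the chord diagrams of Section 2, with $k(F)$ chords and $b(F)$ circles, and it has finitely many terms at each order. The bra $\bra J$ is the transpose of $\ket J$, and $\ket\Omega$ denotes (\ref{wall}) with $J=0$.

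Our main result is that, to all orders in $g_s$,
\begin{equation}\label{main}
 \boxed{\;\mathscr S[\Pi_f,\Pi_i;t]=\frac{\bra{J_f}\,e^{-tH}\,\ket{J_i}}{\bra\Omega\,e^{-tH}\,\ket\Omega}\;}
\end{equation}

To prove it, expand $e^{-tH}$ in its Dyson series and apply Wick's theorem. The denominator removes the components without a boundary, and the factors $e^W$ supply the sectors with $\ud X=0$. The other connected terms consist of figure eights at times $\tau_I$, and of chord diagrams and smooth circles on the walls. These are joined by lines, which can turn at a wall through the pair term. Widths are strictly positive, so graphs that would force a width to vanish are absent. The connected terms are therefore the diagrams of Section 2. Wick's theorem gives each the weight $1/|\text{Aut}|$, and the explicit factors in (\ref{H}) and (\ref{wall}) give $2^b\,2^r g_s^{\,k}$, because $k=r+r'/2$.

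Now compare the integrands. By sewing, $Z_\perp e^{-\text{Area}/4\pi\alpha'}$ is the contraction of the forms $v_F$ and the states $B_J$ along the tubes. A tube of total height $s$, width $w$ and twist $y$ contributes
\begin{equation}
 e^{-sh}\,e^{2\pi iy(L_0-\bar L_0)/w},
\end{equation}
with one factor of $R$ for each fold. There are three cases.

\begin{itemize}
\item For an internal tube, the integral over $y$ in (\ref{dnu}) gives $w$ times the projector onto $L_0=\bar L_0$. Also $\delta(w^+-w^-)=\int\ud w\,\delta(w-w^+)\delta(w-w^-)$. This is the contraction of two of the vertices (\ref{vertices}) with the form (\ref{one}).

\item If one end is a smooth boundary, there is no twist. The factor $1/w$ in $B_J/w$ cancels the $w$ in (\ref{one}), as required.

\item If both ends are smooth boundaries, the contraction gives $\ud w/w$.
\end{itemize}
Each connected term thus equals (\ref{integrand}), which proves (\ref{main}).

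The same argument applies without images. Take the time axis to be $\mathbb R$, and let $\log\mathscr A$ sum the connected worldsheets with at least one boundary at $X=0$ and one at $X=t$. The maximum principle gives $0<X<t$ in the interior, and Hopf's lemma excludes boundary zeros. There are no folds, chords or framings. The covering of moduli space reduces to B\"odigheimer's slit model \cite{Bod}, and
\begin{equation}\label{line}
 \mathscr A=\bra0\,e^{a(B_{J_f}/w)}\,e^{-tH}\,e^{\ad(B_{J_i}/w)}\,\ket0 .
\end{equation}

In both (\ref{main}) and (\ref{line}) we may cut at any time $0<t'<t$:
\begin{equation}\label{glue}
 e^{-tH}=\sum_n e^{-(t-t')H}\,\ket n\bra n\,e^{-t'H},
\end{equation}
with the sum over dual bases of Fock space. This is the gluing rule for interacting strings. Each factor is a sum of diagrams in its own time interval, and the product gives every generic worldsheet exactly once.

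We can check these formulae in two limits. First let $g_s=0$. Then (\ref{wall}) is an eigenstate of the commuting momenta $a-R\ad$, with eigenvalue $2B_J/w$. Summing over folds gives
\begin{equation}
 \log\mathscr S=2\sum_{n\text{ odd}}\Pi_fG_{|n|t}\Pi_i-\sum_{n\text{ even}}\big(\Pi_fG_{|n|t}\Pi_f+\Pi_iG_{|n|t}\Pi_i\big),
\end{equation}
where $n\in\mathbb Z$, $G_t$ is the cylinder of height $t$, and the $n=0$ terms come from $W$. This is the result of \cite{IM1} up to the normalisation of $\Pi$. On the cylinder, $\Det\Delta_D=(2t/w)\,\eta(q)^2$ with $q=e^{-4\pi t/w}$. The reparametrisation invariant state built on a unit primary of weights $(\lambda,\lambda)$, with $\lambda>1$, has $Z_{25}=q^{\lambda-1}/\eta(q)$. Hence
\begin{equation}
 G_t=\int_0^\infty\frac{\ud w}{w}\sqrt{\frac{2t}{w}}\;e^{-\frac{tw}{4\pi\alpha'}-\frac{4\pi t(\lambda-1)}{w}}=\sqrt{\frac8{\alpha'}}\;\frac{e^{-Et}}{2E},\qquad E^2=\frac{4(\lambda-1)}{\alpha'},
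\end{equation}
which is the field theory propagator with the correct energy. At non-zero coupling the chord terms correct the free eigenstate. The first has one circle and one chord, and it creates two strings at order $g_s$.

Second, suppose in (\ref{line}) that space contains a free boson, fixed to the same value on every boundary. Its determinant cancels the auxiliary fields. With $p^+=\sqrt2\,w/4\pi\alpha'$, the operator $H$ becomes $(P^++P^-)/\sqrt2$ for the interacting light-cone theory \cite{LC}, which is the ordinary energy. Pointlike sources and boundary states have been studied in light-cone theories in \cite{Green,BIM}, and for the free propagator in \cite{IM2}.

\section{T-Duality to All Orders}

We now turn worldsheet T-duality into a statement about $e^{-tH}$. The method is the standard one of Poisson resummation and torsion \cite{duality}. We give the steps in order to fix the coupling and the boundary conditions.

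Fix $\Sigma$ and a framed $L$, and let $L_{\mathbb Z}$ be the corresponding integer coefficient system. The sectors are labelled by $\Lambda=H^1(\Sigma,\p\Sigma;L_{\mathbb Z})$. By Lefschetz duality this is a lattice of rank $k+\dim H^0(\Sigma;L)$, and its dual $\Lambda^*$ is $H^1(\Sigma;L_{\mathbb Z})$ modulo torsion. The class of $\ud X$ is $2t(n+\delta/2)$. Here $n\in\Lambda$, and $\delta$ is the coboundary of the function equal to one on the final boundaries and zero on the initial ones. With $\kappa=t^2/\pi^2\alpha'$ and $L^2$ norms of harmonic forms,
\begin{equation}\label{poisson}
 \sum_{n\in\Lambda}e^{-\pi\kappa\|n+\delta/2\|^2}=\kappa^{-\frac12\operatorname{rank}\Lambda}\,\operatorname{covol}(\Lambda^*)\sum_{m\in\Lambda^*}(-1)^{m\cdot\delta}\,e^{-\pi\|m\|^2/\kappa}.
\end{equation}
Modulo two, $m\cdot\delta$ is the total winding of $m$ around the final boundaries.

Now use (\ref{CM}) with $\Sigma$ collapsed to a bouquet of circles. The coboundary $C^0\to C^1$ vanishes if $L$ is trivial. Otherwise its entries are $0$ and $\pm2$, not all zero. Therefore
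\begin{equation}
 \frac{\operatorname{covol}(\Lambda^*)}{(\Det\Delta_D)^{1/2}}=
 \begin{cases}
 \big(\vol(\Sigma)/\Det{}'\Delta_N\big)^{1/2}& L\text{ trivial},\\
 2\,(\Det\Delta_N)^{-1/2}&\text{otherwise}.
 \end{cases}
\end{equation}
In the first case the extra $\kappa^{-1/2}$ in (\ref{poisson}) combines with $\vol(\Sigma)^{1/2}$ to give the zero mode integral of a Neumann boson $\til X$ on the dual circle. In the second case the factor $2$ is the order of the torsion subgroup, so it extends the sum to all of $H^1(\Sigma;L_{\mathbb Z})$. In both cases we obtain $\kappa^{-k/2}$ times the $L$-twisted partition function of $\til X$, with the sign $(-1)^{m\cdot\delta}$ inserted.

Each $L$ that is trivial on the boundary has $2^b/2$ inequivalent framings. These give the orbifold weight $1/2$ and a Chan--Paton factor $2$ for each boundary. The factor $\kappa^{-k/2}$ rescales the coupling, and the sign is a Wilson line. We conclude that the logarithm of (\ref{main}) is the sum of the open string vacuum diagrams, of every topology, on the orbifold with
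\begin{equation}
 \til t=\frac{\pi^2\alpha'}{t},\qquad \til g_s=\frac{\pi\sqrt{\alpha'}}{t}\,g_s .
\end{equation}
Every boundary is Neumann in time and carries the background
\begin{equation}
 -2i\Big(\Pi_i-e^{iA\oint\ud\til X}\,\Pi_f\Big),\qquad A=\frac{\pi}{2\til t}\,.
\end{equation}
If the $\Pi$ are multiples of D-brane boundary states, this is a weighted sum over those branes. The annulus term is the duality found in \cite{IM1}.

To summarise, the Polyakov sum for closed strings on the timelike orbifold is generated by a single cubic Hamiltonian. It can be cut at any time, and at every order T-duality exchanges its momentum fields with open string backgrounds at the inverse time. We have not treated open string initial data or the normalising vacuum diagrams. The auxiliary fields make the Fock space indefinite, and we make no claim about convergence of the moduli integrals or of the series in $g_s$.

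\begin{thebibliography}{99}

\bibitem{IM1} A.~Ilderton and P.~Mansfield, \emph{Time evolution in string field theory and T-duality}, hep-th/0410267.

\bibitem{IM2} A.~Ilderton and P.~Mansfield, \emph{Timelike T-duality in the string field Schr\"odinger functional}, hep-th/0411166.

\bibitem{I} A.~Ilderton, \emph{The vacuum state functional of interacting string field theory}, hep-th/0506173.

\bibitem{bdy} G.~Stettinger, arXiv:2411.15123; A.~H.~F{\i}rat and R.~A.~Mamade, arXiv:2411.16673; C.~Maccaferri, A.~Ruffino and J.~Vo\v{s}mera, arXiv:2506.05969; Y.~Gen, H.~Matsunaga and J.~Totsuka, arXiv:2605.01784.

\bibitem{KMPV} K.~Kaja, C.~Maccaferri, U.~Portugal and J.~Vo\v{s}mera, \emph{Boundary observables in string field theory}, arXiv:2607.02454.

\bibitem{BP} V.~Bernardes and R.~Poletti, \emph{Hamiltonian of open string field theory for time-dependent solutions}, arXiv:2611.03941.

\bibitem{LC} S.~Mandelstam, Nucl.\ Phys.\ B64 (1973) 205; M.~Kaku and K.~Kikkawa, Phys.\ Rev.\ D10 (1974) 1110, 1823.

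\bibitem{GW} S.~B.~Giddings and S.~A.~Wolpert, Commun.\ Math.\ Phys.\ 109 (1987) 177.

\bibitem{DG} E.~D'Hoker and S.~B.~Giddings, Nucl.\ Phys.\ B291 (1987) 90.

\bibitem{Symanzik} K.~Symanzik, Nucl.\ Phys.\ B190 (1981) 1.

\bibitem{Ishibashi} N.~Ishibashi, Mod.\ Phys.\ Lett.\ A4 (1989) 251.

\bibitem{Alvarez} O.~Alvarez, Nucl.\ Phys.\ B216 (1983) 125.

\bibitem{CMNP} A.~Cohen, G.~Moore, P.~Nelson and J.~Polchinski, Nucl.\ Phys.\ B267 (1986) 143.

\bibitem{BL} J.-M.~Bismut and G.~Lebeau, \emph{Complex immersions and Quillen metrics}, Publ.\ Math.\ IH\'ES 74 (1991) 1.

\bibitem{ABMNV} L.~Alvarez-Gaum\'e, J.-B.~Bost, G.~Moore, P.~Nelson and C.~Vafa, Commun.\ Math.\ Phys.\ 112 (1987) 503.

\bibitem{Luck} W.~L\"uck, \emph{Analytic and topological torsion for manifolds with boundary and symmetry}, J.\ Diff.\ Geom.\ 37 (1993) 263.

\bibitem{OSp} W.~Siegel, Phys.\ Lett.\ B142 (1984) 276.

\bibitem{Bod} C.-F.~B\"odigheimer, Abh.\ Math.\ Sem.\ Univ.\ Hamburg 76 (2006) 191; see also D.~Egas Santander and A.~Kupers, arXiv:1506.02725.

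\bibitem{Green} M.~B.~Green, Nucl.\ Phys.\ B124 (1977) 461.

\bibitem{BIM} Y.~Baba, N.~Ishibashi and K.~Murakami, hep-th/0603152 and arXiv:0706.1635.

\bibitem{duality} A.~S.~Schwarz and Yu.~S.~Tyupkin, Nucl.\ Phys.\ B242 (1984) 436; R.~Dijkgraaf, E.~Verlinde and H.~Verlinde, Commun.\ Math.\ Phys.\ 115 (1988) 649.

\end{thebibliography}

\end{document}
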